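\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of existence, uniqueness and positivity
for the stationary Doi-Edwards equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ciuperca and Heibig: for small
coupling, the stationary Doi-Edwards equation has exactly one weak
solution, and this solution is a probability density. Existence comes from
the contraction principle. For positivity and uniqueness we test the
equation along its characteristics, which turns it into a linear parabolic
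equation in one space variable. No bound on the size of the solutions is
assumed.
\end{abstract}

\begin{flushleft}
Keywords: Polymer melts; Doi-Edwards equation; Characteristics;
Maximum principle.
\end{flushleft}

\section{Introduction}

In the theory of Doi and Edwards \cite{DE}, each chain of a polymer melt
slides along a tube formed by its neighbours. A point of the chain is
labelled by its arc length $s\in[0,1]$, and the direction of the chain at
this point is a vector $u$ of the unit sphere $S_2\subset\R^3$. Consider a
steady homogeneous incompressible flow, whose velocity gradient is a
constant $3\times3$ matrix $\kappa$ with zero trace. The density $F(s,u)$ of
the direction, with respect to the surface measure $d\mu$, then satisfies
\begin{align}
&-\frac{\partial^2F}{\partial s^2}+\frac{\partial}{\partial u}\cdot(\G F)
-\epsilon F\,\kappa:u\otimes u
+\epsilon\frac{\partial}{\partial s}\big(F\,\kappa:\lambda(F)\big)=0,
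\label{DE}\\
&F(0,u)=F(1,u)=\frac1{4\pi}.\label{BC}
\end{align}
Here $\epsilon$ is a real parameter and
$$
\G=\kappa u-(\kappa:u\otimes u)u,\qquad
\lambda(F)(s)=\int_0^s\int_{S_2}F(\sigma,u)\,u\otimes u\,d\mu\,d\sigma .
$$
The equation is nonlinear and nonlocal, and it has no diffusion in $u$.

Ciuperca, Heibig and Palade \cite{CHP} solved the time dependent version of
\eqref{DE}-\eqref{BC}. For the model coupled with the Navier-Stokes
equations, see \cite{Chu} and \cite{LY}. The theorem on the stationary
problem, Theorem \ref{TH} below, is due to Ciuperca and Heibig \cite{CH},
and theirs is the only earlier proof known to us. They construct a solution
by the implicit function theorem. They then show that the solution of the
time dependent problem converges to it, and deduce positivity and
uniqueness. This requires the well-posedness and positivity theorem of
\cite{CHP}, a chain rule based on the DiPerna-Lions approximation lemma,
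and a series of weighted estimates on Fourier coefficients.

The present proof needs none of these three ingredients. It rests on the
following observation. If $F$ is a stationary solution and $\varphi$ is
homogeneous of degree $\epsilon$, then
$$
y(t,s)=\int_{S_2}F(s,u)\,\varphi(e^{-t\kappa}u)\,d\mu
\quad\text{solves}\quad
\partial_ty-\partial_s^2y+\partial_s(by)=0,
\qquad b=\epsilon\,\kappa:\lambda(F).
$$
This is a classical solution of a scalar linear equation, and it grows
slowly as $t\to-\infty$. Positivity of $F$ follows from the maximum
principle, and uniqueness from one energy estimate in $L^2(0,1)$.

The maximum principle requires a lower bound on a first eigenvalue. This
bound is immediate when $|\epsilon|$ times the norm of the solution is
small (Remark \ref{SMALL}). That is the case covered by the convergence
argument in the arXiv version of \cite{CH}, since the constant of Lemma 6.4
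there is proportional to the norm of the stationary solution. The theorem,
however, asserts uniqueness among all weak solutions. We therefore prove
the bound for solutions of any size, by counting sign changes
(Lemma \ref{GAP}).

Several ideas are borrowed. The existence proof keeps from \cite{CH} the
sine expansion, the weight $n^3$ and the use of $L^r(S_2)$ with $r$ close
to $1$. The equation for $y$ is a dual form of the classical description of
the model by a deformation tensor and a scalar memory function (see
\cite{DE}, \cite{Chu}). Counting sign changes for a parabolic equation goes
back to Sturm. We do it by Gelfand's device of viewing a determinant of
eigenfunctions as the first eigenfunction of a simplex, which was reported
by Arnold \cite{Arn} and worked out by B\'erard and Helffer \cite{BH}.

The theorem is stated in Section \ref{S2} and existence is proved in
Section \ref{S3}. Section \ref{S4} introduces the scalar equation, which
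gives positivity in Section \ref{S5} and uniqueness in Section \ref{S6}.

\section{Setting of the problem and statement of the main result.}\label{S2}

Let $Q=\,]0,1[\,\times S_2$. A prime denotes a derivative in $s$, and
$\partial_u$, $\partial_u\cdot$ are the gradient and the divergence on
$S_2$. We write $\|\cdot\|_p$ for the norm of $L^p(S_2)$ and
$\langle g,h\rangle=\int_{S_2}gh\,d\mu$. We set
$$
q(u)=\kappa:u\otimes u,\qquad
a_g(s)=\kappa:\lambda(g)(s)=\int_0^s\langle g(\sigma),q\rangle\,d\sigma,
\qquad \delta=|\epsilon|\,\|q\|_\infty ,
$$
and we assume throughout that $|\epsilon|\le1$ and $\delta\le1/6$.

Since $\kappa$ has zero trace, $\partial_u\cdot\G=-3q$. Hence
$\langle q,1\rangle=0$ and
$$
Lh:=\partial_u\cdot(\G h)-\epsilon qh=\G\cdot\partial_uh-(3+\epsilon)qh .
$$
For the unknown $f=F-\frac1{4\pi}$, problem \eqref{DE}-\eqref{BC} reads
\begin{equation}\label{EQ}
-f''+Lf+\epsilon\Big(a_f\big(f+\tfrac1{4\pi}\big)\Big)'
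=\frac{3+\epsilon}{4\pi}\,q,\qquad f(0)=f(1)=0 .
\end{equation}

The spaces and the notion of solution are those of \cite{CH}. For $n\ge1$,
let $H_n(s)=\sqrt2\sin(n\pi s)$ and $g_n=\int_0^1g(s)H_n(s)\,ds$. For
$r\ge1$, the space $X_r$ consists of the
$g\in W^{1,\infty}(0,1;L^r(S_2))$ such that
$$
\|g\|_{X_r}=\sup_{n\ge1}n^3\|g_n\|_r
+\sup_{n\ge1}n\|\G\cdot\partial_ug_n\|_r<\infty .
$$
As soon as the first supremum is finite, $\sum g_nH_n$ converges absolutely
in $C^1([0,1];L^r(S_2))$. Its sum is $g$, because both have the same sine
coefficients. So every $g\in X_r$ is of class $C^1$ in $s$ and vanishes at
$s=0$ and $s=1$.

\begin{definition}
A weak solution of \eqref{EQ} is a function $f\in X_1$ such that
\begin{equation}\label{WEAK}
\int_Q\Big[f'\phi'-f\,\G\cdot\partial_u\phi-\epsilon qf\phi
+\epsilon\Big(a_f\big(f+\tfrac1{4\pi}\big)\Big)'\phi\Big]
=\frac{3+\epsilon}{4\pi}\int_Qq\phi
\end{equation}
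for every $\phi\in H^1_0(0,1;H^2(S_2))$.
\end{definition}

\begin{theorem}\label{TH}
There are $\epsilon_0>0$ and $r>1$, depending only on $\kappa$, such that
for $|\epsilon|<\epsilon_0$ problem \eqref{EQ} has exactly one weak
solution $f$. Furthermore:
\begin{itemize}
\item $f\in X_r$;
\item for every $s\in[0,1]$, the function $F(s)=f(s)+\frac1{4\pi}$ satisfies
\begin{equation}\label{PROB}
F(s)\ge0\ \text{ a.e. on }S_2,\qquad \int_{S_2}F(s)\,d\mu=1 .
\end{equation}
\end{itemize}
\end{theorem}

The following formula will be used twice. Extend a function
$\varphi\in C^\infty(S_2)$ to $\R^3\setminus\{0\}$ so that it is positively
homogeneous of degree $p$. Then $\varphi^t(x)=\varphi(e^{-t\kappa}x)$ is
also homogeneous of degree $p$, and
$\partial_t\varphi^t=-(\kappa x)\cdot\nabla\varphi^t$. Since
$\kappa u=\G+qu$, Euler's identity gives
\begin{equation}\label{CHAR}
\partial_t\varphi^t=-\G\cdot\partial_u\varphi^t-p\,q\,\varphi^t
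\qquad\text{on }S_2 .
\end{equation}

\section{Existence of a solution for $\epsilon$ small.}\label{S3}

Fix $r>1$ such that $3(r-1)\|q\|_\infty\le1$. In this section, constants
depend only on $\kappa$ and $r$. Let $E$ be the Banach space of the series
$g=\sum g_nH_n$ with $\|g\|_E=\sup_nn^3\|g_n\|_r<\infty$. It is
continuously embedded in $C^1([0,1];L^r(S_2))$, so that
$\|a_g\|_{C^2}\le C\|g\|_E$.

\begin{lemma}\label{RES}
For each $n\ge1$ there is a linear operator $R_n$ on $L^r(S_2)$, of norm at
most $n^{-2}$, such that $(n^2\pi^2+L)R_nh=h$ in the sense of
distributions.
\end{lemma}

\begin{proof}
Let $h$ be smooth, and define $h^t$ as above with $p=-3-\epsilon$. By
\eqref{CHAR}, $\partial_th^t=-Lh^t$. Integrating by parts on $S_2$,
$$
\frac d{dt}\int_{S_2}|h^t|^r\,d\mu
=\big(3(r-1)+r\epsilon\big)\int_{S_2}q\,|h^t|^r\,d\mu
\le2r\int_{S_2}|h^t|^r\,d\mu .
$$
So $\|h^t\|_r\le e^{2t}\|h\|_r$ for $t\ge0$. The function
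$R_nh=\int_0^\infty e^{-n^2\pi^2t}h^t\,dt$ therefore solves the equation,
and $\|R_nh\|_r\le\|h\|_r/(n^2\pi^2-2)\le n^{-2}\|h\|_r$. We extend $R_n$
by density.
\end{proof}

\begin{lemma}\label{PROD}
For $a\in C^2([0,1])$, $g\in E$ and $n\ge1$,
$$
n\,|(a')_n|\le C\|a\|_{C^2},\qquad
n\,\big\|\big((ag)'\big)_n\big\|_r\le C\|a\|_{C^2}\|g\|_E .
$$
\end{lemma}

\begin{proof}
One integration by parts gives
$|\int_0^1c(s)e^{ik\pi s}ds|\le C\|c\|_{C^1}/(1+|k|)$ for $c\in C^1([0,1])$
and $k\in\mathbb Z$. This proves the first bound. Next, $(aH_m)'H_n$ is a
sum of four terms, each equal to $\pm a'$ or $m\pi a$ times a sine or a
cosine of $(n\pm m)\pi s$. Its integral is thus at most
$C\|a\|_{C^2}\,m/(1+|n-m|)$ in absolute value. Expanding $g$, we get
$$
\big\|\big((ag)'\big)_n\big\|_r
\le C\|a\|_{C^2}\|g\|_E\sum_{m\ge1}\frac1{m^2(1+|n-m|)} .
$$
The last sum is at most
$\frac2n\sum_{m\le n/2}m^{-2}+\sum_{m>n/2}m^{-2}\le C/n$.
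\end{proof}

\begin{proof}[Proof of existence and regularity in Theorem \ref{TH}]
For $g\in E$, set
$$
N(g)=\frac{3+\epsilon}{4\pi}\,q
-\epsilon\Big(a_g\big(g+\tfrac1{4\pi}\big)\Big)',\qquad
\Phi(g)=\sum_{n\ge1}R_n\big(N(g)_n\big)H_n .
$$
We have $|\int_0^1H_n|\le C/n$ and
$N(g)-N(h)=-\epsilon\big(a_{g-h}(g+\frac1{4\pi})+a_h(g-h)\big)'$. The two
lemmas therefore give a constant $C_0$ such that
$$
\|\Phi(0)\|_E\le C_0,\qquad
\|\Phi(g)-\Phi(h)\|_E\le
C_0|\epsilon|\,\big(1+\|g\|_E+\|h\|_E\big)\|g-h\|_E .
$$
Choose $\epsilon_0\in\,]0,1]$ with $\epsilon_0\|q\|_\infty\le1/6$ and
$C_0\epsilon_0(1+4C_0)\le1/2$. For $|\epsilon|<\epsilon_0$, the map $\Phi$
is a contraction of the closed ball of radius $2C_0$ into itself. Its fixed
point $f$ satisfies
\begin{equation}\label{MODE}
n^2\pi^2f_n+Lf_n=N(f)_n,\qquad n\ge1 .
\end{equation}
Thus $\G\cdot\partial_uf_n=N(f)_n-n^2\pi^2f_n+(3+\epsilon)qf_n$ is $O(1/n)$
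in $L^r(S_2)$, and $f\in X_r\subset X_1$.

Equation \eqref{MODE} is \eqref{WEAK} for $\phi=H_n(s)\varphi(u)$ with
$\varphi$ smooth. These functions span a dense subspace of
$H^1_0(0,1;H^2(S_2))$. Both sides of \eqref{WEAK} are continuous on this
space, since $H^2(S_2)\subset W^{1,r/(r-1)}(S_2)$. Hence $f$ is a weak
solution.
\end{proof}

\section{Reduction to a scalar evolution problem.}\label{S4}

From now on $f$ is an arbitrary weak solution, and \eqref{WEAK} is used
only with smooth test functions. We set
$$
F=f+\frac1{4\pi},\qquad b=\epsilon a_f,\qquad B(s)=\int_0^sb(\sigma)\,d\sigma .
$$
Then $b\in C^2([0,1])$, $b(0)=0$ and $b'=\langle F,\epsilon q\rangle$. Take
$\phi=\theta(s)\varphi(u)$ in \eqref{WEAK}, with
$\theta\in C_c^\infty(]0,1[)$ and $\varphi\in C^\infty(S_2)$. Since
$\langle1,\G\cdot\partial_u\varphi\rangle=3\langle q,\varphi\rangle$, we
obtain
\begin{equation}\label{MOM}
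-\langle F,\varphi\rangle''+\big(b\langle F,\varphi\rangle\big)'
=\langle F,\G\cdot\partial_u\varphi+\epsilon q\varphi\rangle .
\end{equation}
As $F\in C^1([0,1];L^1(S_2))$, this shows that
$\langle F,\varphi\rangle\in C^2([0,1])$, and \eqref{MOM} holds pointwise.

\begin{lemma}\label{RED}
Let $\varphi\in C^\infty(S_2)$, define $\varphi^t$ with $p=\epsilon$, and
set $y_\varphi(t,s)=\langle F(s),\varphi^t\rangle$. Then $y_\varphi$,
$\partial_ty_\varphi$, $y_\varphi'$, $y_\varphi''$ are continuous on
$\R\times[0,1]$, and
\begin{align}
&\partial_ty_\varphi-y_\varphi''+(by_\varphi)'=0,\qquad
y_\varphi(t,0)=y_\varphi(t,1)=\frac1{4\pi}\int_{S_2}\varphi^t\,d\mu,
\label{HEAT}\\
&|y_\varphi(t,s)|\le e^{\delta|t|}\,\|\varphi\|_\infty\|F(s)\|_1 .
\label{GROW}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{MOM} to $\varphi^t$. By \eqref{CHAR}, the right-hand side is
$-\partial_ty_\varphi$. Together with \eqref{BC}, this gives \eqref{HEAT}.
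The first three functions are clearly continuous, and so is $y''_\varphi$
by the equation. Finally, the derivative of $\log|e^{-t\kappa}u|$ in $t$ is
the value of $-q$ at a point of $S_2$. Hence
$|e^{-t\kappa}u|^\epsilon\le e^{\delta|t|}$ on $S_2$, which gives
\eqref{GROW}.
\end{proof}

To put \eqref{HEAT} in symmetric form, let
\begin{equation}\label{CONJ}
Av=-e^{-B}(e^Bv')',\qquad\text{so that}\qquad
-y''+(by)'=e^BA(e^{-B}y).
\end{equation}
We call \emph{slow solution} a function $z$ on $]-\infty,0]\times[0,1]$,
with $z$, $\partial_tz$, $z'$, $z''$ continuous, such that
$$
\partial_tz+Az=0,\qquad \sup_{t,s}\,e^{-\delta|t|}|z(t,s)|<\infty .
$$
By Lemma \ref{RED}, each $e^{-B}y_\varphi$ is a slow solution.

With Dirichlet conditions, $A$ is a regular Sturm-Liouville operator. We
recall the following classical facts (see \cite[Chapter XI]{Har}). Its
eigenvalues satisfy $0<\nu_1<\nu_2<\cdots$, and its eigenfunctions $\psi_m$
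form an orthonormal basis of $L^2(e^Bds)$. The zeros of $\psi_m$ cut
$]0,1[$ into $m$ open intervals. If $Av=\nu v$ with $\nu\ge\nu_m$ and $v$
is not a multiple of $\psi_m$, then $v$ has a zero in each of these
intervals (Sturm's comparison theorem).

For $k=0$, the next lemma is the usual maximum principle.

\begin{lemma}\label{SIGN}
Let $k\ge0$ be such that $\nu_{k+1}>\delta$. Let $z$ be a slow solution
with $z(t,0)\ge0$ and $(-1)^kz(t,1)\ge0$ for all $t\le0$. Then there are no
points $0<s_0<\dots<s_k<1$ such that $(-1)^iz(0,s_i)<0$ for every $i$.
\end{lemma}

\begin{proof}
Let $\Delta_m=\{0<s_1<\dots<s_m<1\}$, and let $\|\cdot\|$ be the $L^2$ norm
on $\Delta_m$ with weight $\prod_ie^{B(s_i)}$. Let $A_m$ be the sum of the
operators $A$ acting on each of the $m$ variables, and
$\Lambda_m=\nu_1+\dots+\nu_m$. A function $v\in H^1_0(\Delta_m)$ extends to
an antisymmetric function of $H^1_0(]0,1[^m)$. The determinants
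$\det(\psi_{j_l}(s_i))_{i,l}$, $j_1<\dots<j_m$, form an orthogonal basis of
the antisymmetric functions. They are eigenfunctions of $A_m$, with
eigenvalues $\nu_{j_1}+\dots+\nu_{j_m}$. Hence
\begin{equation}\label{POIN}
\|\nabla v\|^2\ge\Lambda_m\|v\|^2\qquad\text{for all }v\in H^1_0(\Delta_m),
\end{equation}
with equality for $D_m=\pm\det(\psi_j(s_i))_{1\le i,j\le m}$. A first
Dirichlet eigenfunction of a connected open set has no zero inside that set
\cite[Theorem 8.38]{GT}. So we can choose the sign so that $D_m>0$ in
$\Delta_m$. We also set $D_0=1$ and $\Lambda_0=0$.

On $\Delta_{k+1}$, with variables $s_0<\dots<s_k$, consider
$$
\Omega(t)=\sum_{i=0}^k(-1)^i\,z(t,s_i)\,
D_k(s_0,\dots,s_{i-1},s_{i+1},\dots,s_k).
$$
Each term solves $\partial_t\Omega+A_{k+1}\Omega=\Lambda_k\Omega$. Up to
sign, $\Omega$ is the determinant of the values of
$z,\psi_1,\dots,\psi_k$ at $s_0,\dots,s_k$, so it vanishes on the faces
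$s_i=s_{i+1}$. It equals $z(t,0)D_k\ge0$ on the face $s_0=0$, and
$(-1)^kz(t,1)D_k\ge0$ on the face $s_k=1$. Its negative part $\Omega^-(t)$
thus belongs to $H^1_0(\Delta_{k+1})$. Testing the equation with $\Omega^-$
and using \eqref{POIN},
$$
\frac12\frac d{dt}\|\Omega^-\|^2
=-\|\nabla\Omega^-\|^2+\Lambda_k\|\Omega^-\|^2
\le-\nu_{k+1}\|\Omega^-\|^2 .
$$
So $\|\Omega^-(0)\|\le e^{-\nu_{k+1}|t|}\|\Omega^-(t)\|
\le Ce^{(\delta-\nu_{k+1})|t|}$ for all $t\le0$. Letting $t\to-\infty$
gives $\Omega(0)\ge0$. At points as in the statement, every term of
$\Omega(0)$ would be negative.
\end{proof}

\section{Every weak solution gives a probability density.}\label{S5}

To use the maximum principle, we must show that $\nu_1>\delta$. Call a
point $s$ \emph{high} if $b(s)>1$, and \emph{low} if $b(s)<-1$. A small
eigenvalue forces $b$ to oscillate between such points, and
Lemma \ref{SIGN} will forbid these oscillations.

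\begin{lemma}\label{ODE}
Let $v\not\equiv0$ solve $Av=\nu v$ on $[0,1]$, with $0\le\nu\le\delta$.
Suppose that $v(a)=0$ and $v'(c)=0$. If $a<c$, there is a high point in
$]a,c[$. If $c<a$, there is a low point in $]c,a[$.
\end{lemma}

\begin{proof}
Since $v(c)\ne0$, we may assume that $v(c)=1$ and, moving $a$ towards $c$,
that $v>0$ strictly between $a$ and $c$. The equation gives
\begin{equation}\label{DER}
v'(s)=\nu\int_s^ce^{B(\sigma)-B(s)}v(\sigma)\,d\sigma .
\end{equation}
Hence $0\le v\le1$ between $a$ and $c$. If the conclusion fails, then in
both cases $B(\sigma)-B(s)\le1$ in \eqref{DER}, for $s$ between $a$ and
$c$. So $|v'|\le e\delta<1$ there, which contradicts $v(c)-v(a)=1$.
\end{proof}

\begin{remark}\label{SMALL}
We have $|b|\le2\delta\|f\|_{X_1}$. If $2\delta\|f\|_{X_1}\le1$, there is
no high point, and Lemma \ref{ODE} applied to $\psi_1$ already gives
$\nu_1>\delta$. The next lemma, and the case $k\ge1$ of Lemma \ref{SIGN},
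serve only to rule out larger solutions.
\end{remark}

\begin{lemma}\label{GAP}
For every weak solution, $\nu_1>\delta$.
\end{lemma}

\begin{proof}
Let $w=e^{-B}y_\varphi$ with $\varphi=\delta+\epsilon q$ on $S_2$. This is
a slow solution. Since $0\le\varphi\le2\delta$, Lemma \ref{RED} gives
\begin{equation}\label{W}
w(0,s)=e^{-B(s)}\big(\delta+b'(s)\big),\qquad
0\le w(t,0)\le2\delta e^{\delta|t|},\qquad w(t,1)\ge0 .
\end{equation}
We first note the following fact.
\begin{itemize}
\item[$(*)$] If $m$ is odd and $\nu_m>\delta$, there is no increasing
sequence of $m$ points which are alternately low, high, \dots, low.
\end{itemize}
Indeed, as $b(0)=0$, the mean value theorem would give
$0<s_0<\dots<s_{m-1}<1$ with $(-1)^ib'(s_i)<-1$. Then
$(-1)^iw(0,s_i)<0$, against Lemma \ref{SIGN} with $k=m-1$.

Suppose now that $\nu_1\le\delta$. Let $V$ be the solution of
$$
AV=\delta V,\qquad V(0)=1,\qquad V'(0)=0,
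$$
and let $j$ be the number of its zeros in $]0,1[$, all of which are simple.
By Sturm's comparison theorem, $\nu_m\le\delta$ implies $j\ge m$. Hence
$j\ge1$ and $\nu_{j+1}>\delta$.

By Lemma \ref{ODE}, there is a low point $\alpha$ before the first zero of
$V$, and $0<V\le1$ on $[0,\alpha]$ by \eqref{DER}. By the same lemma and
Rolle's theorem, between two consecutive zeros of $V$ there is a high point
followed by a low point. This gives an alternating sequence of $2j-1$
points. If $j\ge2$, then $\nu_{2j-1}\ge\nu_{j+1}>\delta$, which contradicts
$(*)$. So $j=1$, and therefore
$$
\nu_2>\delta,\qquad V(1)\le0 .
$$

Lemma \ref{ODE}, applied to $\psi_1$, also gives a high point followed by a
low point. By $(*)$ with $m=3$, this high point lies before $\alpha$. So
the first point $\gamma$ at which $b=1$ satisfies $0<\gamma<\alpha$. The
mean value theorem gives $0<s_0<\gamma<s_1<\alpha$ with $b'(s_0)>1$ and
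$b'(s_1)<-1$. Also $B(s_0)\le1$, by the choice of $\gamma$. By \eqref{W},
the slow solution $z=2\delta e^{-\delta t}V-w$ satisfies
$$
z(t,0)\ge0,\qquad z(t,1)\le0,\qquad
z(0,s_0)\le2\delta-e^{-1}<0,\qquad z(0,s_1)>0 .
$$
This contradicts Lemma \ref{SIGN} with $k=1$.
\end{proof}

\begin{proof}[Proof of \eqref{PROB} for every weak solution]
Let $\varphi\in C^\infty(S_2)$ be nonnegative. The slow solution
$e^{-B}y_\varphi$ is nonnegative at $s=0$ and $s=1$. By Lemma \ref{GAP},
we can apply Lemma \ref{SIGN} with $k=0$, which gives
$\langle F(s),\varphi\rangle=y_\varphi(0,s)\ge0$ for every $s$. As
$\varphi$ is arbitrary, $F(s)\ge0$ a.e.

Next, let $M=\langle F,1\rangle-1$. Equation \eqref{MOM} with $\varphi=1$
reads $-M''+(bM)'=0$, and $M(0)=M(1)=0$. By \eqref{CONJ},
$A(e^{-B}M)=0$. Since $\nu_1>0$, we get $M=0$.
\end{proof}

\section{Uniqueness of the weak solution.}\label{S6}

\begin{proof}[End of the proof of Theorem \ref{TH}]
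Let $f$ and $\tilde f$ be two weak solutions. A tilde marks the objects
attached to $\tilde f$, and $\|\cdot\|$ is now the norm of $L^2(0,1)$. Both
$F$ and $\tilde F$ satisfy \eqref{PROB}. Hence $|b|\le\delta$ and, by
\eqref{GROW}, $|\tilde y_\varphi|\le e^{\delta|t|}\|\varphi\|_\infty$ for
every $\varphi\in C^\infty(S_2)$.

Set $\beta=b-\tilde b$ and $Y=y_\varphi-\tilde y_\varphi$. By \eqref{HEAT},
$$
\partial_tY-Y''+(bY+\beta\tilde y_\varphi)'=0,\qquad Y(t,0)=Y(t,1)=0 .
$$
Multiplying by $2Y$, integrating by parts and using Young's inequality,
$$
\frac d{dt}\|Y\|^2+\|Y'\|^2\le\|bY+\beta\tilde y_\varphi\|^2
\le2\delta^2\|Y\|^2+2e^{2\delta|t|}\|\varphi\|_\infty^2\|\beta\|^2 .
$$
Since $\|Y'\|\ge\pi\|Y\|$ and $\pi^2-2\delta^2\ge9$, we get for $t\le0$
$$
\frac d{dt}\big(e^{9t}\|Y\|^2\big)
\le2e^{(9-2\delta)t}\|\varphi\|_\infty^2\|\beta\|^2 .
$$
By \eqref{GROW}, $e^{9t}\|Y\|^2\to0$ as $t\to-\infty$. Integrating over
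$]-\infty,0]$, we obtain
\begin{equation}\label{STAB}
\|\langle F-\tilde F,\varphi\rangle\|=\|Y(0)\|
\le\|\varphi\|_\infty\|\beta\| .
\end{equation}
For $\varphi=\epsilon q$, this reads $\|\beta'\|\le\delta\|\beta\|$. But
$\beta(0)=0$ implies $\|\beta\|\le\|\beta'\|$, so $\beta=0$. Then
\eqref{STAB} gives $\langle F-\tilde F,\varphi\rangle=0$ on $[0,1]$ for
every smooth $\varphi$, that is, $f=\tilde f$.
\end{proof}

\end{document}
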